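\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{indentfirst}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Kesten--Stigum theorems for a branching random walk\\ in a space-time random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract}. Let $Z_n$ be the population size of a supercritical branching random walk whose offspring laws are i.i.d.\ in time and stationary in space. Its quenched mean $\Pi_n$ is the partition function of a directed polymer, and $W_n=Z_n/\Pi_n$ is in general not a martingale. For a class of walks on $\R^d$, in every dimension and at every strength of the disorder, we prove under moment conditions that $W_n$ and its local versions stay almost surely bounded away from $0$ and $\infty$ on survival. For log-concave steps in dimension one they converge to a common limit. We also show that for bounded means the $L\log L$ condition is necessary and sufficient for non-degeneracy, and we bound harmonic moments of $W_n$. On $\Z^d$ the same results hold under a convexity condition on the free energy. We verify it for the log-gamma environment and obtain Tracy--Widom fluctuations for the logarithm of the number of particles at the origin.

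\section{Introduction and main results}

By the theorem of Kesten \& Stigum (1966, \cite{KS}), a supercritical Galton--Watson process is of the order of its mean on survival exactly when the $L\log L$ condition holds. Athreya \& Karlin (1971, \cite{AK}) and Tanny (1988, \cite{Ta}) obtained the analogue in a random environment, with the quenched mean $\Pi_n$ as normalization. Building on it and on harmonic moments, Huang \& Liu (2012, \cite{HL}) carried central limit and deviation theorems over from $\log\Pi_n$ to $\log Z_n$; see Grama, Liu \& Miqueu (2017, \cite{GLM}) for refinements. Kesten--Stigum theorems in a random environment were proved for finitely many types by Grama, Liu \& Pin (2023, \cite{GLP}) and for infinitely many types by Ligonni\`ere (2024, \cite{Lig}), under assumptions which make the products of mean operators asymptotically of rank one.

We study the spatial model of Birkner, Geiger \& Kersting (2005, \cite{BGK}), where the offspring law varies in time and in space, and no such assumption is available. On $\Z^d$, Comets \& Yoshida (2011, \cite{CY}) proved that $\log Z_n=\log\Pi_n+o(n)$ on survival. They obtained a positive limit for $Z_n/\Pi_n$ only when $Z_n/\E Z_n$ has a non-degenerate limit. For non-constant i.i.d.\ means this excludes dimensions one and two, as well as strong disorder in higher dimensions; see also Hu \& Yoshida (2009, \cite{HY}). They remarked that limits of the local ratios, known in a constant environment since Biggins (1979, \cite{Bi}), seemed beyond reach. Here we compare the total and local populations with their quenched means, up to bounded factors, with no restriction on the strength of the disorder.

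The model is as follows. Particles move in $G=\R^d$ or $\Z^d$, with a step density $p$ relative to the Lebesgue or counting measure $dx$. We consider two cases.
\begin{itemize}
\item[(R)] $G=\R^d$ and $p=e^{-V}$, where $V\in C^2$, $\nabla^2V\le L\,\mathrm{Id}$ for some $L>0$, and $V(x)/|x|\to\infty$ as $|x|\to\infty$.
\item[(Z)] $G=\Z^d$, the support of $p$ is finite, and its differences generate $\Z^d$.
\end{itemize}
Case (R) covers any bounded step plus an independent, arbitrarily small, non-degenerate Gaussian one. Case (Z) covers the simple random walk, after relabelling the sites of the correct parity. Put $Q=[-\frac12,\frac12)^d\cap G$. The sets $z+Q$ ($z\in\Z^d$) are called \emph{cells}.

The environment $\xi=(\xi_0,\xi_1,\dots)$ is an i.i.d.\ sequence of measurable random fields $(\xi_n(x,\cdot))_{x\in G}$ of probability laws on $\{0,1,\dots\}$, each stationary under the translations of $G$. Spatial correlations are arbitrary. There is one initial particle, at the origin. Given $\xi$, a particle of generation $n$ at $x$ has $i$ children with probability $\xi_n(x,i)$, and each child makes a step with density $p$, all these choices being independent. (In case (Z), siblings may instead share one step, as in \cite{CY}; no proof is affected.)

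We write $\PP_\xi$ for the quenched law and $\PP$ for the annealed law. Let $Z_n(B)$ be the number of particles of generation $n$ in $B$, and set
\[
Z_n=Z_n(G),\qquad \Pi_n(B)=\E_\xi Z_n(B),\qquad \Pi_n=\Pi_n(G),\qquad W_n=Z_n/\Pi_n .
\]
The survival event is $\Su=\{Z_n>0\text{ for all }n\}$. Let $m_n(x)=\sum_i i\,\xi_n(x,i)$. We always assume that
\begin{equation}\label{mom}
\E\sup_{x\in Q}\big(m_0(x)+m_0(x)^{-1}\big)<\infty .
\end{equation}
If $(S_n)$ is the random walk with step density $p$, with law $\mathbf P$, then $\Pi_n=\mathbf E\prod_{j<n}m_j(S_j)$ is a polymer partition function. By Jensen's inequality and superadditivity, the free energy
\begin{equation}\label{Lam}
\Lambda(\theta)=\lim_{n}\frac1n\E\log\int e^{\theta\cdot y}\,\Pi_n(dy)=\sup_{n}\frac1n\E\log\int e^{\theta\cdot y}\,\Pi_n(dy)
\end{equation}
exists and is a finite convex function on $\R^d$. \underline{Throughout the paper we assume} supercriticality, that is $\Psi:=\Lambda(0)>0$, and the following condition.

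\medskip\noindent
\emph{(\textbf{C}) For some $c>0$ and all $\theta,h$ near $0$, $\ \Lambda(\theta+h)+\Lambda(\theta-h)\ge2\Lambda(\theta)+c|h|^2$.}
\medskip

\noindent In case (R), \emph{condition (C) always holds} (Lemma \ref{shear}). It is a hypothesis only in case (Z).

For $\eta>0$, let $\mathcal B_n(\eta)$ be the set of cells $B$ with $\Pi_n(B)\ge e^{(\Psi-\eta)n}$. These cells carry all but an exponentially small fraction of $\Pi_n$, and cover a ball with radius of order $n$.

\begin{thm}[Almost sure comparison]\label{T1}
Assume that $\E Z_1(\log^+Z_1)^q<\infty$ for some $q>6d+10$. Then $\PP(\Su)>0$, $\E_\xi\sup_nW_n<\infty$ a.s., and $\inf_nW_n>0$ a.s.\ on $\Su$. Moreover there is a constant $\eta>0$ such that a.s.\ on $\Su$,
\[
0<\liminf_{n\to\infty}\min_{B\in\mathcal B_n(\eta)}\frac{Z_n(B)}{\Pi_n(B)}\le\limsup_{n\to\infty}\max_{B\in\mathcal B_n(\eta)}\frac{Z_n(B)}{\Pi_n(B)}<\infty .
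\]
\end{thm}

\begin{thm}[Convergence in dimension one]\label{T2}
Assume in addition that $d=1$ and that $p$ is log-concave (with an interval as support). Then $W_n$ converges a.s.\ to a limit $W$ with $\E_\xi W=1$ and $\{W>0\}=\Su$ a.s., and
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\max_{B\in\mathcal B_n(\eta)}\Big|\frac{Z_n(B)}{\Pi_n(B)}-W\Big|=0\quad a.s.
\]
Furthermore $\sum_B|Z_n(B)/Z_n-\Pi_n(B)/\Pi_n|\to0$ a.s.\ on $\Su$, the sum being over all cells.
\end{thm}

We have not optimized the exponent $q$. For comparison in probability we obtain the exact condition, in all dimensions.

\begin{thm}[$L\log L$ criterion]\label{T3}
Assume that $A^{-1}\le m_0(\cdot)\le A$ a.s.\ for a constant $A>1$.
\begin{itemize}
\item[(i)] If $\E Z_1\log^+Z_1<\infty$, then $(W_n)$ is uniformly integrable, $\PP(\Su)>0$, and $(\log W_n)$ is tight under $\PP(\cdot\,|\,\Su)$.
\item[(ii)] If $\E Z_1\log^+Z_1=\infty$, then $W_n\to0$ in probability.
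\end{itemize}
\end{thm}

The next assumption is the spatial form of the one used in \cite{HL}.

\medskip\noindent
\emph{(\textbf{H}) For some constants $\delta>0$ and $A>A_1>1$, a.s.\ for all $x$,}
\[
\xi_0(x,0)=0,\qquad m_0(x)\ge A_1,\qquad \textstyle\sum_i i^{1+\delta}\xi_0(x,i)\le A .
\]

\begin{thm}[Harmonic moments of $W_n$]\label{T4}
Under (H), $\sup_n\E W_n^{-a}<\infty$ for some $a>0$.
\end{thm}

\noindent\textbf{Remark.} It follows that $\PP(|\log Z_n-\log\Pi_n|>t)\le Ce^{-ct}$ uniformly in $n$. Hence $(\log Z_n-c_n)/b_n$ and $(\log\Pi_n-c_n)/b_n$ are exponentially equivalent at every speed $o(b_n)$ tending to infinity. For an environment constant in space, this gives back the moderate deviation principle of \cite{HL}.

\begin{co}[Limit laws for $\log Z_n$]\label{C1}
Assume the hypotheses of Theorem \ref{T1} or of Theorem \ref{T3}(i). If $b_n\to\infty$ and $(\log\Pi_n-c_n)/b_n$ converges in law, then under $\PP(\cdot\,|\,\Su)$, $(\log Z_n-c_n)/b_n$ converges to the same law.
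\end{co}

In contrast with \cite{HL}, the fluctuations in the spatial model need not be Gaussian. Let $\digamma$ be the digamma function.

\begin{co}[Tracy--Widom fluctuations]\label{C2}
Let the steps be those of the simple random walk on $\Z$. Let $\xi_n(x,\cdot)$ be the Poisson law with mean $2\lambda/\gamma_{n,x}$, where the $\gamma_{n,x}$ are i.i.d.\ standard gamma variables with shape $\mu>1$, and $\log\lambda>\digamma(\mu/2)$. Then (C) holds, $\Psi=\log\lambda-\digamma(\mu/2)$, and for all $t\in\R$,
\[
\lim_{n\to\infty}\PP\Big(\frac{\log Z_{2n}(\{0\})-2n\Psi}{(-\digamma''(\mu/2)\,n)^{1/3}}\le t\ \Big|\ \Su\Big)=F_{\rm GUE}(t).
\]
\end{co}

\noindent\textbf{Remark.} Two points are left open. We do not prove convergence of $W_n$ when $d\ge2$. Nor do we prove (C) for a general environment on $\Z^d$. Condition (C) is a quantitative form of differentiability of the shape function; differentiability itself was obtained only recently for planar last-passage percolation, by Janjigian, Rassoul-Agha \& Sepp\"al\"ainen (2026, \cite{JRS}). At the end of Section \ref{S5} we remove (C) from Theorem \ref{T3} on $\Z^d$ when the growth rate is large.

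\medskip
The main difficulty is that, for exceptional $n$, the paths which carry $\Pi_n$ might begin by crossing regions where the mean population is small and no particle is present. We exclude this for all $n$ at once, by a multiscale argument modelled on the straightness estimate of Newman (1995, \cite{Ne}). That estimate uses curvature of the shape function, which we do not have. We follow the tilt dual to the direction of the path, rather than the direction itself, and for this (C) is enough.

Section \ref{S2} contains these estimates on the quenched means. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S3}, \ref{S4}, \ref{S5} and \ref{S6} respectively, and the corollaries in Section \ref{S7}. An appendix proves a rate of convergence for the free energy.

\section{Estimates on the quenched means}\label{S2}

The letters $c,C$ denote positive deterministic constants, which may change from line to line. For $0\le k<n$ define
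\[
\pi_{k,k+1}(x,y)=m_k(x)p(y-x),\qquad \pi_{k,n+1}(x,y)=\int\pi_{k,n}(x,z)\pi_{n,n+1}(z,y)\,dz .
\]
Put $\Pi_{k,n}(x,B)=\int_B\pi_{k,n}(x,y)dy$ and $\Pi_{n,n}(x,B)=\one_B(x)$. The measure $\Pi_n(\cdot)$ has density $\pi_n(y):=\pi_{0,n}(0,y)$. Let $\mathcal O$ be the interior of the convex hull of the support of $p$. For each compact $K\subset\mathcal O$ we have the standard bound
\begin{equation}\label{walk}
p^{*n}(x)\ge e^{-Cn}\qquad(x\in nK\cap G,\ n\ge C).
\end{equation}
(In case (R), keep the walk near a line; in case (Z), tilt it and use the local limit theorem.) From now on, sets of positions are tacitly intersected with $G$.

The first lemma exploits the invariance of the environment under shears, as Bakhtin \& Dow (2023, \cite{BD}) did to prove differentiability of shape functions.

\begin{lem}\label{shear}
In case (R), $\Lambda(\theta+h)+\Lambda(\theta-h)\ge2\Lambda(\theta)+|h|^2/L$ for all $\theta,h\in\R^d$.
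\end{lem}

\begin{proof}
Let $w=h/L$. The sequence $(m_j(\cdot\pm jw))_j$ has the law of $(m_j)_j$. Shifting every step by $\pm w$, we see that $\int e^{(\theta\pm h)\cdot y}\pi_n(y)dy$ has the law of
\[
\int\prod_{j=1}^np(y_j\pm w)e^{(\theta\pm h)\cdot(y_j\pm w)}\prod_{j=0}^{n-1}m_j(y_1+\dots+y_j)\,dy_1\cdots dy_n .
\]
The geometric mean of the two step weights is at least $p(y)e^{\theta\cdot y}e^{h\cdot w-L|w|^2/2}=p(y)e^{\theta\cdot y}e^{|h|^2/(2L)}$. Apply the Cauchy--Schwarz inequality, take $\frac1n\E\log$, and let $n\to\infty$.
\end{proof}

We next record some consequences of (C). Let
\[
F_v(\theta)=\Lambda(\theta)-\theta\cdot v,\qquad\psi(v)=\inf_\theta F_v(\theta),\qquad g(\theta,v)=F_v(\theta)-\psi(v)\ge0 .
\]
Let $D(\rho)$ be the compact set $\bigcup_{|\theta|\le\rho}\partial\Lambda(\theta)$. Fix $r\in(0,\frac14]$ so small that the inequality of (C) holds within the ball of radius $4r$, and that $\psi\ge\frac34\Psi$ on $D:=D(3r)$. Applying (C) at the midpoint $\theta+h/2$ gives
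\begin{equation}\label{conv}
F_v(\theta+h)\ge F_v(\theta)-2g(\theta,v)+c|h|^2\qquad(|\theta|\le3r,\ |h|\le r).
\end{equation}
A convex function which is larger on a sphere than at its centre has all its minimizers inside that sphere. So if $|\theta|\le3r$ and $g(\theta,v)$ is less than a small constant, then $F_v$ has a unique minimizer $\theta(v)$, and
\begin{equation}\label{tilt}
|\theta(v)-\theta|\le C\sqrt{g(\theta,v)}.
\end{equation}
Adding a linear function to \eqref{conv} shows in the same way that $|\theta(v')-\theta(v)|\le C|v'-v|$ for $v\in D$ and $|v'-v|\le c$. Hence $D(\rho)$ lies in the interior of $D(\rho')$ if $\rho\le3r$ and $\rho<\rho'$, and $\psi$ is Lipschitz near $D$. Since all subgradients of $\Lambda$ lie in $\overline{\mathcal O}$, we also get $D\subset\mathcal O$.

To treat both cases together, call $f\ge0$ \emph{regular} if $G=\Z^d$, or if $\log f(x)+L|x|^2$ is convex. A regular function satisfies
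\begin{gather}
\log f(x)\le C+\int_{x+Q}\log f,\qquad f(x)\le C\int_{x+Q}f,\label{r1}\\
f(x)\le C\max_{z\in\Z^d,\,|z-x|_\infty<1}f(z),\qquad f(z)^2\le Cf(x)f(2z-x)\quad(x\in z+Q).\label{r2}
\end{gather}
In case (R), H\"older's inequality shows that $\pi_{k,n}(x,\cdot)$, $\pi_{k,n}(\cdot,y)/m_k$ and $\Pi_{k,n}(\cdot,B)/m_k$ become log-convex when multiplied by $e^{L|\cdot|^2/2}$. Thus these functions and the products of two of them are regular, and remain so when multiplied by an exponential $e^{\theta\cdot x}$.

The following concentration bound is of the type proved by Liu \& Watbled (2009, \cite{LW}). Put $a_n(y)=\E\log\pi_n(y)$.

\begin{lem}\label{conc}
If $p^{*n}(y)>0$ and $|s|\le\frac12$, then $\E e^{s(\log\pi_n(y)-a_n(y))}\le e^{Cs^2n}$.
\end{lem}

\begin{proof}
For each $j<n$ we can write $\log\pi_n(y)=X_j+\log\int m_j\,d\nu_j$, where the variable $X_j$ and the probability measure $\nu_j$ do not depend on $\xi_j$. By Jensen's inequality and stationarity, the mean of $(\int m_jd\nu_j)^{\pm1}$ given $(\xi_i)_{i\ne j}$ is at most $\E m_0(0)^{\pm1}$. So the increments $Y_j$ of the Doob martingale of $\log\pi_n(y)$ satisfy $\E[e^{|Y_j|}\,|\,\xi_0,\dots,\xi_{j-1}]\le C$. Being centred, they satisfy $\E[e^{sY_j}\,|\,\xi_0,\dots,\xi_{j-1}]\le e^{Cs^2}$.
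\end{proof}

By \eqref{r1} and \eqref{Lam}, $a_n(y)+\theta\cdot y\le n\Lambda(\theta)+C$ for all $\theta$. With Jensen's inequality this gives
\begin{equation}\label{an}
\log p^{*n}(y)-Cn\le a_n(y)\le n\psi(y/n)+C .
\end{equation}
The matching lower bound is proved in the appendix.

\begin{lem}\label{rate}
If $n\ge C$, $v\in D$, $z\in\Z^d$ and $nv\in z+Q$, then $a_n(z)\ge n\psi(v)-n^{3/4}$.
\end{lem}

\begin{lem}\label{unif}
There is a random integer $\kappa=\kappa(\xi)\ge1$ with $\PP(\kappa>t)\le Ce^{-ct}$ such that for all $n\ge\kappa$, with $u_n=\kappa^{1/4}n^{3/4}$,
\begin{align}
&\log\pi_{k,l}(x,y)\le(l-k)\,\psi\Big(\frac{y-x}{l-k}\Big)+Cu_n&&(k<l\le n,\ |x|,|y|\le n^2),\label{U}\\
&\log\pi_n(y)\ge n\psi(y/n)-Cu_n&&(y\in nD),\label{L}\\
&\int e^{2|x|}\pi_n(x)dx+\int e^{2|x|}\pi_k(x)\pi_{k,n}(x,y)dx\le e^{Cn}&&(0<k<n,\ y\in G).\label{Far}
\end{align}
\end{lem}

\begin{proof}
For $n\ge t$ consider the following three properties:
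\begin{itemize}
\item $|\log\pi_{k,l}(z,z')-a_{l-k}(z'-z)|\le t^{1/4}n^{3/4}$ for all $k<l\le n$ and all $z,z'\in\Z^d$ of norm at most $2n^2$ with $p^{*(l-k)}(z'-z)>0$;
\item $|\log m_k(x)|\le t^{1/4}n^{3/4}$ for all $k\le n$ and $|x|\le2n^2$;
\item the bound \eqref{Far}.
\end{itemize}
They fail with probability at most $Cn^Ce^{-c\sqrt{tn}}$. For the first use Lemma \ref{conc}. For the other two use Markov's inequality, with \eqref{mom} and $\pi_{k,n}(x,y)\le\|p\|_\infty\Pi_{k,n}(x,G)$. The sum over $n\ge t$ is at most $Ce^{-ct}$. Let $\kappa$ be the least $t$, above a large constant, for which the three properties hold for all $n\ge t$.

By \eqref{an}, and \eqref{r2} applied in each variable to $e^{\theta\cdot(y-x)}\pi_{k,l}(x,y)/m_k(x)$, we get $\log\pi_{k,l}(x,y)+\theta\cdot(y-x)\le(l-k)\Lambda(\theta)+Cu_n$ for all $\theta$. This is \eqref{U}. If $y\in nD$ lies in the cell $z+Q$, Lemma \ref{rate} gives $\log\pi_n(z)\ge n\psi(y/n)-2u_n$, while \eqref{U} gives $\log\pi_n(2z-y)\le n\psi(y/n)+Cu_n$. Now \eqref{L} follows from the second inequality in \eqref{r2}.
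\end{proof}

Set $k_0=C_0\kappa$, where $C_0$ is a large integer constant. For $k\ge k_0$, $k$ is large and $u_k/k$ is small. In particular
\begin{equation}\label{big}
\pi_k\ge e^{\Psi k/2}\quad\text{on }kD\qquad(k\ge k_0).
\end{equation}
For $|\theta|\le r$, $0<\varepsilon\le1$ and $n\ge k_0$ we have
\begin{equation}\label{end}
\int_{g(\theta,y/n)>\varepsilon}e^{\theta\cdot y}\pi_n(y)dy\le e^{-\varepsilon n+Cu_n}\int e^{\theta\cdot y}\pi_n(y)dy .
\end{equation}
Indeed, the left side is at most $e^{n\Lambda(\theta)-\varepsilon n+Cu_n}$ by \eqref{U} and \eqref{Far}. The integral on the right is at least $e^{n\Lambda(\theta)-Cu_n}$, by \eqref{L} on a cell next to $nv$ with $v\in\partial\Lambda(\theta)$.

Take $\theta=0$ and use \eqref{tilt}. For every fixed $\rho>0$, the cells not contained in $nD(\rho)$ then carry an exponentially small fraction of $\Pi_n$. If $U_n$ is the union of the cells contained in $nD(r)$, then
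\begin{equation}\label{out}
\Pi_n(G\setminus U_n)\le e^{-cn}\Pi_n\qquad(n\ge k_0).
\end{equation}
Likewise \eqref{Far}, \eqref{U} and \eqref{tilt} show that for small $\eta$, a.s.\ for large $n$,
\begin{equation}\label{cells}
\text{every }B\in\mathcal B_n(\eta)\text{ is contained in }nD(C\sqrt\eta).
\end{equation}

We come to the key estimate. The law at time $k$ of the polymer from $(0,0)$ to $(n,y)$ is
\[
\beta_{n,k}(y,dx)=\pi_k(x)\pi_{k,n}(x,y)\,dx/\pi_n(y).
\]

\begin{thm}\label{straight}
Almost surely, for all $n>k\ge k_0$ and $y\in nD(r)$:
\begin{itemize}
\item[(i)] $\beta_{n,k}(y,\cdot)$ gives mass at least $1-e^{-\sqrt k}$ to the set of $x\in kD(2r)$ such that $|\theta(x/k)-\theta(y/n)|\le C(\kappa/k)^{1/8}$;
\item[(ii)] $\beta_{n,k}(y,\{|x|>t\})\le2e^{-c\sqrt t}$ for $t\ge Ck$.
\end{itemize}
\end{thm}

\begin{proof}
First let $k<l\le2k$, $z\in lD(2r)$ and $\theta=\theta(z/l)$. By \eqref{U} and \eqref{L}, for $|x|\le l^2$ the logarithm of the density of $\beta_{l,k}(z,\cdot)$ is at most
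\[
k\psi(x/k)+\big[(l-k)\Lambda(\theta)-\theta\cdot(z-x)\big]-\big[l\Lambda(\theta)-\theta\cdot z\big]+Cu_l=-k\,g(\theta,x/k)+Cu_l .
\]
The set $\{|x|>l^2\}$ has mass at most $e^{Cl-2l^2}$, by \eqref{Far} and \eqref{big}. Since $u_l\ge l^{3/4}$, outside a set of mass $\frac12e^{-\sqrt k}$ we have $k\,g(\theta,x/k)\le(C+1)u_l$. By \eqref{tilt}, such $x$ satisfy
\[
|\theta(x/k)-\theta(z/l)|\le C(\kappa/k)^{1/8}.
\]

Now use $\beta_{n,k}=\beta_{n,l}\beta_{l,k}$, and go down from $n$ to $k$ through the times $\min(2^jk,n)$. The changes of tilt add up to at most $C\sum_j(\kappa/2^jk)^{1/8}\le C(\kappa/k)^{1/8}$, which is less than $r$ by the choice of $C_0$. So the tilt stays in the ball of radius $2r$, and the first step applies at each stage. The exceptional masses add up to at most $e^{-\sqrt k}$. This proves (i).

For (ii) take $l=\min(n,\lfloor t/C\rfloor)$ with $C$ as in \eqref{Far}; then $l>k$ when $t/k$ exceeds a constant. For $z\in lD$ we have $\beta_{l,k}(z,\{|x|>t\})\le e^{Cl-2t}\le e^{-t}$. If $l<n$, then also $\beta_{n,l}(y,G\setminus lD)\le e^{-\sqrt l}$ by (i).
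\end{proof}

\begin{lem}\label{harnack}
Let $k\ge0$, and let $x\in G$ be fixed, or random and independent of $(\xi_j)_{j\ge k}$. Almost surely, for each $\rho\in(0,r)$, the ratios $\pi_{k,n}(x,y)/\pi_n(y)$, $y\in nD(\rho)$, and $\Pi_{k,n}(x,G)/\Pi_n$ stay uniformly bounded away from $0$ and $\infty$ as $n\to\infty$.
\end{lem}

\begin{proof}
Fix a large $l$. On the compact set $lD$, the functions $\pi_l$ and $\pi_{k,l}(x,\cdot)$ are positive by \eqref{walk}, finite and continuous. So their ratio lies in $[K^{-1},K]$ for some finite random $K$. By Theorem \ref{straight}, for $n>l$,
\[
\pi_n(y)\le2\int_{lD}\pi_l(z)\pi_{l,n}(z,y)dz\le2K\pi_{k,n}(x,y).
\]
The environment seen from $(k,x)$ has the law of $\xi$. For large $l$ and $n$ we have $x+(l-k)D(2r)\subset lD$ and $nD(\rho)\subset x+(n-k)D(r)$. Hence the same argument gives $\pi_{k,n}(x,y)\le2K\pi_n(y)$. For the total masses, integrate over $nD(\rho)$ and use \eqref{end} in both environments.
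\end{proof}

\section{Almost sure bounds for $W_n$}\label{S3}

Let $\F_k$ be generated by $\xi$ and the particles of generations $0,\dots,k$. We write $Z_k(f)$ and $\Pi_k(f)$ for the integrals of a function $f$, and set
\[
\Delta_k(f)=Z_{k+1}(f)-\E[Z_{k+1}(f)\,|\,\F_k].
\]
Let $T_k=e^{\Psi k/4}$, $t_k(x)=\sum_{i>T_k}i\,\xi_k(x,i)$ and $\epsilon_k=\E t_k(x)=\E[Z_1;Z_1>T_k]$.

\begin{lem}\label{step}
Let $k\ge1$, and let $f\ge0$ be a bounded function determined by $(\xi_j)_{j>k}$. Then $\E_\xi|\Delta_k(f)|\le2\Pi_{k+1}(f)$ and
\[
\E_\xi|\Delta_k(f)|\le\sqrt{T_k\|f\|_\infty\Pi_{k+1}(f)}+2\tau_k(f)\Pi_{k+1}(f).
\]
Here $\tau_k(f)=\int t_kd\nu/\int m_kd\nu$ for a probability measure $\nu$ independent of $\xi_k$. We have $\E\tau_k(f)\le C\sqrt{\epsilon_k}$, and $\E\tau_k(f)\le A\epsilon_k$ if $m_0\ge A^{-1}$.
\end{lem}

\begin{proof}
The first bound is trivial, and we may assume $\Pi_{k+1}(f)>0$. Split the contribution of each particle of generation $k$ to $Z_{k+1}(f)$ according to whether it has at most $T_k$ children or more. Given $\F_k$, the contributions of the first kind are independent and lie in $[0,T_k\|f\|_\infty]$. So their centred sum has quenched second moment at most $T_k\|f\|_\infty\Pi_{k+1}(f)$. The others have total quenched mean $\tau_k(f)\Pi_{k+1}(f)$, with $\nu(dx)$ proportional to $\pi_k(x)\int p(y-x)f(y)dy\,dx$. Finally $\E\int t_kd\nu=\epsilon_k$ and
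\[
\tau_k(f)\le\sqrt{\tau_k(f)}\le\Big(\int t_kd\nu\Big)^{1/2}\Big(\int m_k^{-1}d\nu\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality ends the proof.
\end{proof}

By homogeneity, the lemma still applies when $f$ is multiplied by a scalar depending on $\xi$.

In this section and the next, $i$ runs over the pairs $(n,B)$, where $n=n(i)>k_0$ and $B$ is a cell contained in $nD(r)$. For $k\le n$ put
\[
W^i=\frac{Z_n(B)}{\Pi_n(B)},\qquad h_k^i=\frac{\Pi_{k,n}(\cdot,B)}{\Pi_n(B)},\qquad M_k^i=Z_k(h_k^i)=\E[W^i\,|\,\F_k],\qquad\bar h_k=\sup_{n(i)>k}h_k^i .
\]
The letter $\Gamma$ denotes finite functions of $\xi$. By \eqref{mom} and the Borel--Cantelli lemma,
\begin{equation}\label{poly}
m_k(x)+m_k(x)^{-1}\le\Gamma(k+|x|)^{d+2}\qquad(k\ge1,\ x\in G).
\end{equation}

\begin{lem}\label{env}
For $k\ge k_0$, we have $\pi_k\bar h_k\le\Gamma k^{2d+4}$ on $kD$, and $\pi_k(x)\bar h_k(x)\le\Gamma e^{-c\sqrt{k+|x|}}$ for $x\notin kD$. If $A^{-1}\le m_0\le A$, then $\pi_k\bar h_k\le C$.
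\end{lem}

\begin{proof}
For $n(i)>k$ the function $\pi_kh_k^i/m_k$ is regular. By \eqref{r1},
\[
\pi_k(x)h_k^i(x)\le Cm_k(x)\,\sup_{x+Q}m_k^{-1}\int_{x+Q}\pi_kh_k^i .
\]
Now $\pi_kh_k^i$ is the density of a mixture of the laws $\beta_{n,k}(y,\cdot)$, $y\in B$. So the integral is at most $1$. If $x\notin kD$, then $x+Q$ does not meet $kD(2r)$, and the integral is at most $Ce^{-c\sqrt{k+|x|}}$ by Theorem \ref{straight}. Conclude with \eqref{poly}.
\end{proof}

\begin{lem}\label{sum}
Let $X_k=\sum_{j\ge k}\sup_{n(i)>j}|M_{j+1}^i-M_j^i|$. Under the hypothesis of Theorem \ref{T1}, $\E_\xi X_{k_0}<\infty$ a.s. Consequently
\begin{equation}\label{Xk}
\sup_{n(i)>k}|W^i-M_k^i|\le X_k\longrightarrow0\quad\text{a.s.\ and in }L^1(\PP_\xi).
\end{equation}
\end{lem}

\begin{proof}
Let $k\ge k_0$. We have $M_{k+1}^i-M_k^i=\Delta_k(h_{k+1}^i)$. Put $f_{k,w}=\pi_{k+1,k+2}(\cdot,w)$, so that $\Pi_{k+1}(f_{k,w})=\pi_{k+2}(w)$. If $n(i)>k+2$, then $h_{k+1}^i=\int f_{k,w}h_{k+2}^i(w)dw$. Therefore
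\[
\E_\xi\sup_{n(i)>k+2}|M_{k+1}^i-M_k^i|\le\int\bar h_{k+2}(w)\,\E_\xi|\Delta_k(f_{k,w})|\,dw .
\]
By Lemmas \ref{step} and \ref{env}, the points $w\notin(k+2)D$ contribute at most $\Gamma e^{-c\sqrt k}$. For $w\in(k+2)D$, \eqref{poly} and \eqref{big} show that $f=f_{k,w}$ satisfies $\|f\|_\infty\le\Gamma k^{d+2}$ and $\Pi_{k+1}(f)\ge e^{\Psi k/2}$. Hence
\begin{equation}\label{rel}
\E_\xi|\Delta_k(f)|\le\big(\Gamma e^{-ck}+2\tau_k(f)\big)\Pi_{k+1}(f).
\end{equation}
There remain $O(k^d)$ pairs $i=(n,B)$ with $n\in\{k+1,k+2\}$. For them, \eqref{rel} holds with $f=\Pi_{k+1,n}(\cdot,B)$ for the same reasons, and we bound the supremum by the sum. Altogether,
\[
\E_\xi\sup_{n(i)>k}|M_{k+1}^i-M_k^i|\le\Gamma\big(e^{-c\sqrt k}+k^{2d+4}\sigma_k\big),
\]
where $\sigma_k$ is $\int_{(k+2)D}\tau_k(f_{k,w})dw$ plus the sum of the $\tau_k(f)$ for the remaining pairs. By Lemma \ref{step}, $\E\sigma_k\le Ck^d\sqrt{\epsilon_k}\le Ck^{d-q/2}$. Since $q>6d+10$, the series $\sum k^{2d+4}\sigma_k$ has finite mean.
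\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Upper bounds.} By Lemmas \ref{env} and \ref{sum},
\[
\E_\xi\sup_iW^i\le\int\pi_{k_0}\bar h_{k_0}+\E_\xi X_{k_0}<\infty .
\]
For $n>k_0$ we have $W_n\le\sup_iW^i+Z_n(G\setminus U_n)/\Pi_n$. With \eqref{out} and \eqref{cells}, this proves the upper bounds.

\emph{Lower bounds.} Consider the event
\[
\mathcal E=\Big\{\liminf_n\ \min_{B\subset nD(\rho)}Z_n(B)/\Pi_n(B)>0\ \text{ for every }\rho\in(0,r)\Big\},
\]
where the minimum is over cells. By \eqref{end} and \eqref{cells}, it is enough to prove that $\PP(\mathcal E)>0$ and $\mathcal E=\Su$ a.s.

Let $\phi(\zeta)$ be the annealed probability of $\mathcal E$ when the process starts from a finite configuration $\zeta$, the normalization $\Pi_n(B)$ being unchanged. Clearly $\phi$ increases when particles are added. By Lemma \ref{harnack}, $\mathcal E$ is a.s.\ unchanged if we replace $\Pi_n(B)$ by $\Pi_{k,n}(z,B)$ and $nD(\rho)$ by $z+(n-k)D(\rho)$. So $\phi$ is invariant under translations by $\Z^d$, and
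\begin{equation}\label{levy}
\PP(\mathcal E\,|\,\mathcal G_k)=\phi(Z_k(\cdot)),
\end{equation}
where $\mathcal G_k$ is generated by $\xi_0,\dots,\xi_{k-1}$ and the generations $0,\dots,k$.

We first show that $\phi(K\delta_0)>0$ for some integer $K$. Fix $\xi$, and $k\ge k_0$ with $\E_\xi X_k\le\frac14$. For $n(i)>k+1$,
\[
M_k^i-1=\int h_{k+1}^i(w)\big(Z_k(f_{k-1,w})-\pi_{k+1}(w)\big)dw .
\]
Denote by $\langle\cdot\rangle$ the average over $K$ independent copies of the process in the environment $\xi$. Then
\[
\E_\xi\sup_{n(i)>k+1}|\langle W^i\rangle-1|\le\frac14+\int\bar h_{k+1}(w)\,\E_\xi\big|\langle Z_k(f_{k-1,w})\rangle-\pi_{k+1}(w)\big|\,dw .
\]
As $K\to\infty$ the integral tends to $0$, by the law of large numbers in $L^1$ and domination by $2\pi_{k+1}\bar h_{k+1}$. So for large $K$ we have $\inf_{n(i)>k+1}\langle W^i\rangle\ge\frac12$ with positive quenched probability. This holds for a.e.\ $\xi$, and the claim follows.

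Next we show that $\inf_x\phi(\delta_x)>0$. Note that $\E Z_1\ge e^\Psi>1$. In case (Z), with positive probability some generation has $K$ particles on one site, and \eqref{levy} gives $\phi(\delta_0)>0$.

In case (R), the Markov property at time $1$ for the process started from $K\delta_0$ shows that, for some $J$, $\phi>0$ on a set of $J$-point configurations of positive Lebesgue measure. For some $l\ge1$ we have $\PP(Z_l\ge J)>0$. Given the positions and offspring numbers of their parents, the positions of $J$ particles of generation $l$ have an everywhere positive density. Thus $\phi(\delta_0)>0$ by \eqref{levy}. The formula
\[
\phi(\delta_x)=\sum_j\PP(Z_1=j)\int\phi(\delta_{y_1}+\dots+\delta_{y_j})\,p(y_1-x)\cdots p(y_j-x)\,dy_1\cdots dy_j
\]
shows that $\phi(\delta_x)$ is positive for all $x$ and continuous. Being periodic, it is bounded below.

Finally, by \eqref{levy} and L\'evy's zero-one law, a.s.\ on $\Su$ we have $\one_{\mathcal E}=\lim_k\phi(Z_k(\cdot))\ge\inf_x\phi(\delta_x)>0$.
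\end{proof}

\section{Convergence of $W_n$ in dimension one}\label{S4}

We need limits of ratios of partition functions. Such limits were obtained by Georgiou, Rassoul-Agha, Sepp\"al\"ainen \& Yilmaz (2015, \cite{GRSY}) for the log-gamma polymer, and by Bakhtin \& Li (2019, \cite{BL}) for Gaussian steps. We derive them from Theorem \ref{straight} and the classical path crossing argument (cf.\ Alm \& Wierman (1999, \cite{AW})).

\begin{lem}\label{ratio}
Let $d=1$ and let $p$ be log-concave. For fixed $k$ and $x$, a.s.\ the ratio $\pi_{k,n}(x,y)/\pi_{k,n}(0,y)$ has one and the same limit in $(0,\infty)$ along all sequences with $n\to\infty$ and $\theta(y/n)\to0$.
\end{lem}

\begin{proof}
By stationarity we may take $k=0$ and $x>0$. Put
\[
R_n(y)=\frac{\pi_{0,n}(x,y)}{\pi_n(y)},\qquad R_n^\theta=\frac{\int e^{\theta y}\pi_{0,n}(x,y)dy}{\int e^{\theta y}\pi_n(y)dy},\qquad R^+=\lim_{\rho\downarrow0}\limsup_n\sup_{y\in nD(\rho)}R_n(y),
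\]
and define $R^-$ with $\liminf$ and $\inf$. By Lemma \ref{harnack}, $0<R^-\le R^+<\infty$. The kernels $p(y-x)$ and $e^{\theta y}$ are totally positive of order two, and this property is preserved by composition (Cauchy--Binet). So $R_n(y)$ is nondecreasing in $y$, and $R_n^\theta$ is nondecreasing in $\theta$. By stationarity, $\E\log R_n^\theta=\theta x$.

Fix $\theta\in(0,r/2)$ and $v\in\partial\Lambda(\theta/2)$. Let $z_l=\lfloor lv\rfloor$ and $\alpha_l=1-e^{-\sqrt l}$, and take $n>l$ with $l$ large. Note that the map $\theta(\cdot)$ is nondecreasing. If $y\in nD(\theta/4)$, Theorem \ref{straight} in the environment seen from $x$ gives
\[
\alpha_l\,\pi_{0,n}(x,y)\le\int_{z\le z_l}\pi_{0,l}(x,z)\pi_{l,n}(z,y)dz\le R_l(z_l)\pi_n(y).
\]
If $|\theta(y/n)-\theta|\le\theta/4$, the same theorem in the environment $\xi$ gives
\[
\pi_{0,n}(x,y)\ge R_l(z_l)\int_{z\ge z_l}\pi_l(z)\pi_{l,n}(z,y)dz\ge\alpha_lR_l(z_l)\pi_n(y).
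\]
By \eqref{end}, these last points $y$ asymptotically carry all of $\int e^{\theta y}\pi_n(y)dy$. Hence $\liminf_nR_n^\theta\ge\alpha_lR_l(z_l)\ge\alpha_l^2R^+$, and letting $l\to\infty$ gives $R^+\le\liminf_nR_n^\theta$. Exchanging left with right and $0$ with $x$, we get $R^-\ge\limsup_nR_n^{-\theta}$. By Fatou's lemma,
\[
\E\log(R^+/R^-)\le\liminf_n\E\log(R_n^\theta/R_n^{-\theta})=2\theta x .
\]
Letting $\theta\to0$ shows that $R^+=R^-$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Call a sequence of pairs $i=(n,B)$ \emph{central} if $n\to\infty$ and $B\subset nD(\rho)$ with $\rho\to0$ along it. Fix $k\ge k_0$. By Lemma \ref{ratio} and Fubini's theorem, a.s.\ for a.e.\ $x$, the ratio $h_k^i(x)/h_k^i(0)$ has the same limit $H_k(x)>0$ along all central sequences. By Lemma \ref{harnack}, $h_k^i(0)$ stays bounded below. Since $\pi_k\bar h_k$ is integrable, dominated convergence gives
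\[
\frac1{h_k^i(0)}=\int\pi_k\frac{h_k^i}{h_k^i(0)}\longrightarrow\int\pi_kH_k .
\]
Under $\PP_\xi$, a.s.\ no particle of generation $k$ lies in the exceptional null set. So a.s., along all central sequences, $M_k^i\to M_k:=Z_k(H_k)/\Pi_k(H_k)$. By \eqref{Xk}, $W:=\lim_kM_k$ exists and $W^i\to W$ along all central sequences. With \eqref{cells}, this is the uniform local statement.

By \eqref{end} and the Borel--Cantelli lemma, for each $\rho>0$ the cells not contained in $nD(\rho)$ hold $o(\Pi_n)$ particles a.s. Therefore $\sum_B|Z_n(B)-W\Pi_n(B)|=o(\Pi_n)$, and in particular $W_n\to W$. Theorem \ref{T1} gives $\E_\xi W=1$ and $\{W>0\}=\Su$ a.s., and the last assertion follows.
\end{proof}

\section{The $L\log L$ criterion}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Let $k_0\le k<n$, and put $h_j=\Pi_{j,n}(\cdot,U_n)/\Pi_n$ for $k\le j\le n$. For $j<n$ we have $h_j\le\bar h_j$, while $h_n=\one_{U_n}/\Pi_n$. By Lemma \ref{env}, \eqref{big} and Theorem \ref{straight},
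\[
h_j\le Ce^{-\Psi j/2}\le1\ \text{ on }jD,\qquad\Pi_j(h_j\one_{G\setminus jD})\le e^{-\sqrt j},\qquad\Pi_j(h_j)\le1 .
\]
Let $Y=Z_k(h_k\one_{kD})$. It is $\F_k$-measurable and $0\le Y\le Z_k$. Write $Z_n(h_n)-Z_k(h_k)=\sum_{j=k}^{n-1}\Delta_j(h_{j+1})$, and split $h_{j+1}$ into its parts on and off $(j+1)D$. Lemma \ref{step} and \eqref{out} give
\begin{equation}\label{WY}
\E_\xi|W_n-Y|\le Ce^{-c\sqrt k}+2\sum_{j=k}^{n-1}\tau_j(h_{j+1}\one_{(j+1)D}).
\end{equation}
Setting $Y=0$ on $\{k_0>k\}$, we get for all $n>k$
\[
\E|W_n-Y|\le\omega_k:=\PP(k_0>k)+Ce^{-c\sqrt k}+2A\sum_{j\ge k}\epsilon_j .
\]
The $L\log L$ condition means that $\sum\epsilon_j<\infty$, so $\omega_k\to0$. Since $\E(W_n-Z_k)^+\le\omega_k$, the sequence $(W_n)$ is uniformly integrable. As $\E W_n=1$, it follows that $\PP(\Su)>0$. Moreover
\begin{equation}\label{cond}
\E\big|W_n-\E[W_n|\F_k]\big|\le2\omega_k .
\end{equation}

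For tightness only the lower tail of $W_n$ needs attention. Fix integers $J,l$, and let $n>(J+1)l$. For $1\le j\le J$, if $Z_{jl}>0$, let $x_j$ be the position of the first particle of generation $jl$, and let $W_n^{(j)}$ be the number of its descendants in generation $n$ divided by $\Pi_{jl,n}(x_j,G)$. Otherwise put $W_n^{(j)}=1$. Given $Z_{jl}>0$, the environment seen from $(jl,x_j)$ and the progeny of this particle form a copy of the original model.

The variables $\E[W_n^{(j)}|\F_{(j+1)l}]-1$ are therefore martingale differences, uniformly integrable in $j,l,n$. By truncation and orthogonality, their average over $j\le J$ tends to $0$ in $L^1$ as $J\to\infty$, uniformly in $l$ and $n$. Given $\varepsilon>0$, by \eqref{cond} we can thus choose $J$ and $l$ such that
\[
\E\Big|\frac1J\sum_{j=1}^JW_n^{(j)}-1\Big|\le\varepsilon\quad\text{for all }n>(J+1)l.
\]
Outside an event of probability $2\varepsilon$, some $W_n^{(j)}$ is at least $\frac12$. On $\Su$ we then have $W_n\ge\frac12\min_{j\le J}\Pi_{jl,n}(x_j,G)/\Pi_n$. By Lemma \ref{harnack}, this minimum has a positive lower limit a.s., which proves tightness.

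(ii) Here we define $t_j$ and $\epsilon_j$ with $T_j=(2A)^j$, so that $\sum\epsilon_j=\infty$. Fix $k$. For each $j\ge k$, delete the progeny of the particles of generation $j$ having more than $T_j$ children. Let $Z_n'$ be the size of what remains of generation $n$. Then
\[
\PP(Z_n'\ne Z_n)\le\sum_{j\ge k}A^j\,\PP(Z_1>T_j)\le A2^{1-k}.
\]
Let $\widehat\PP$ be the law of $(\xi,S)$ with density $\Pi_n^{-1}\prod_{j<n}m_j(S_j)$ with respect to $\PP\otimes\mathbf P$. Then
\[
\E\frac{Z_n'}{\Pi_n}=\widehat\E\prod_{j=k}^{n-1}\Big(1-\frac{t_j(S_j)}{m_j(S_j)}\Big).
\]
Changing $\xi_j$ alone changes the density by a factor of at most $A^4$. So under $\widehat\PP$, given $S$ and $(\xi_i)_{i\ne j}$, the law of $\xi_j$ is at least $A^{-4}$ times its original law. The conditional mean of the $j$-th factor is therefore at most $1-A^{-5}\epsilon_j$, and the other factors do not involve $\xi_j$. Removing the factors one at a time, we obtain $\E Z_n'/\Pi_n\le\prod_{j=k}^{n-1}(1-A^{-5}\epsilon_j)\to0$. Now let $k\to\infty$.
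\end{proof}

\noindent\textbf{Remark.} Part (ii) does not use (C). In case (Z), part (i) also holds without (C) if $\E\log m_0(0)>\log(1/p_*)$, where $p_*$ is the least positive value of $p$. Indeed, choose one path to each accessible site. Chernoff's bound shows that for some $\eta>0$, a.s.\ for large $j$, $\pi_j\ge e^{\eta j}$ at all accessible sites. So $\Pi_{j,n}(\cdot,G)/\Pi_n\le e^{-\eta j}$ there, and the proof applies with $U_n=G$ and $T_j=e^{\eta j/2}$. In place of Lemma \ref{harnack}, observe that for accessible $x$ the nonnegative variable $-\log[\pi_k(x)\Pi_{k,n}(x,G)/\Pi_n]$ has mean $\E\log(\Pi_n/\Pi_{n-k})-a_k(x)\le k\log\E Z_1-a_k(x)$, so that it is tight in $n$.

\section{Harmonic moments of $W_n$}\label{S6}

\begin{proof}[Proof of Theorem \ref{T4}]
It suffices to prove that for large $k$ and all $n$,
\begin{equation}\label{tail}
\PP(W_n<e^{-Ck})\le Ce^{-ck}.
\end{equation}
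For $n\le k$ this is trivial, since $W_n\ge A^{-k}$. For $n>k$ we combine three estimates.

First, under (H) we have $\tau_j\le AT_j^{-\delta}$. By \eqref{WY}, for $j\ge\max(k_0,C)$ we get $\E_\xi(W_n-Z_j)^+\le\frac14$ for $n>j$. This also holds for $n\le j$, when $W_n\le Z_j$. Minkowski's inequality gives $\E_\xi Z_j^{1+\delta}\le A^j$. With $s=(4A^j)^{1/\delta}$ we obtain $\E_\xi(W_n-s)^+\le\frac12$, that is $\E_\xi\min(W_n,s)\ge\frac12$. Hence
\begin{equation}\label{pz}
\PP_\xi(W_n\ge\tfrac14)\ge\frac1{4s}\ge e^{-C_1j}\qquad\text{for all }n\text{ and all }j\ge\max(k_0,C).
\end{equation}

Second, by (H) and H\"older's inequality, every particle has at least two children with probability at least some constant $\gamma>0$. Since $(1+u)^{-1}\le1-u/2$ on $[0,1]$, we have $\E[Z_k/Z_{k+1}|\F_k]\le1-\gamma/2$. So $\PP(Z_k<e^{c_1k})\le e^{-c_1k}$ for some $c_1>0$. By a first moment bound, for a large constant $R$, generation $k$ lies in $\{|x|\le Rk\}$ outside an event of probability $e^{-k}$.

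Third, we claim that
\begin{equation}\label{qh}
\Pi_{k,n}(x,G)\ge e^{-Ck}\Pi_n\qquad(n>k\ge k_0,\ |x|\le Rk).
\end{equation}
Let $l=C_2k$, with $C_2$ so large that all the sets $(lD-x)/(l-k)$ lie in a fixed compact subset of $\mathcal O$. If $n\le l$, \eqref{qh} follows from $1\le m_j\le A$. If $n>l$, then $\Pi_n\le2\int_{lD}\pi_l(z)\Pi_{l,n}(z,G)dz$ by Theorem \ref{straight} and \eqref{out}. On $lD$, \eqref{walk} gives $\pi_l\le\|p\|_\infty A^l\le e^{Cl}\pi_{k,l}(x,\cdot)$. This proves \eqref{qh}.

Now take $j=\lfloor c_1k/(2C_1)\rfloor$. Call a particle of generation $k$ \emph{good} if the value of $k_0$ in the environment seen from it is at most $j$. Given $\mathcal G_k$, each particle fails to be good with probability at most $Ce^{-cj}$. By Markov's inequality and the second estimate, outside an event of probability $Ce^{-ck}$ we have $k\ge k_0$, and there are at least $\frac12e^{c_1k}$ good particles, all in $\{|x|\le Rk\}$. Given $\F_k$, their progenies are independent. By \eqref{pz}, with conditional probability at least $1-\exp(-\frac12e^{c_1k/2})$, one of them, at $x$ say, has at least $\frac14\Pi_{k,n}(x,G)$ descendants in generation $n$. Together with \eqref{qh}, this gives \eqref{tail}.
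\end{proof}

\section{Limit laws for $\log Z_n$}\label{S7}

\begin{proof}[Proof of Corollary \ref{C1}]
By Lemma \ref{harnack}, for fixed $k$ we have $(\log\Pi_n-\log\Pi_{k,n}(0,G))/b_n\to0$ a.s. The variable $\Pi_{k,n}(0,G)$ is independent of $\{Z_k>0\}$. So conditioning on this event does not change the limit law of $(\log\Pi_n-c_n)/b_n$. Letting $k\to\infty$, neither does conditioning on $\Su$. Finally, $\log W_n/b_n\to0$ in probability under $\PP(\cdot\,|\,\Su)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Relabel the site $x$ at time $n$ as $(x+n)/2$, so that $p(0)=p(1)=\frac12$. As $\mu>1$, \eqref{mom} holds and $\E Z_1^{1+\delta}<\infty$ for small $\delta>0$. We have
\[
\pi_n(z)=\lambda^n\gamma_{n,z}\,Y^{z+1,n-z+1},
\]
where $Y^{M,N}$ is the log-gamma partition function: the sum, over up-right paths from $(1,1)$ to $(M,N)$, of the products of the weights $1/\gamma$. Sepp\"al\"ainen (2012, \cite{Se}) proved that for $v\in(0,1)$, a.s.
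\[
\lim_n\frac1n\log Y^{\lfloor nv\rfloor,\lfloor n(1-v)\rfloor}=\min_{0<\alpha<\mu}\{-v\digamma(\alpha)-(1-v)\digamma(\mu-\alpha)\}.
\]
By the duality between point-to-point and point-to-line free energies \cite{RS}, $\Lambda(\theta)-\log\lambda$ is the supremum over $v$ of this limit plus $\theta v$. In the parametrization $\theta=\digamma(\alpha)-\digamma(\mu-\alpha)$, this gives
\[
\Lambda(\theta)=\log\lambda-\digamma(\mu-\alpha),\qquad\Lambda'(\theta)=\frac{\digamma'(\mu-\alpha)}{\digamma'(\alpha)+\digamma'(\mu-\alpha)} .
\]
Since $\digamma'>0>\digamma''$, the function $\Lambda''$ is positive and continuous. So (C) holds, and $\Psi=\log\lambda-\digamma(\mu/2)$.

As $\pi_{2n}(n)=e^{2n\Psi+o(n)}$, Theorem \ref{T2} shows that $Z_{2n}(\{n\})/\pi_{2n}(n)\to W$, which is positive on $\Su$. By Theorem 1.2 of Barraquand, Corwin \& Dimitrov (2021, \cite{BCD}), which extends \cite{BCR,KQ},
\[
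\frac{\log Y^{n,n}+2n\digamma(\mu/2)}{(-\digamma''(\mu/2)\,n)^{1/3}}\longrightarrow F_{\rm GUE}\quad\text{in law}.
\]
We conclude as for Corollary \ref{C1}, comparing $\pi_{2n}(n)$ with $\pi_{k,2n}(0,n)$ by Lemma \ref{harnack}.
\end{proof}

\section{Appendix: proof of Lemma \ref{rate}}

We combine the fractional moment bound of Comets \& Vargas (2006, \cite{CV}) with the convex hull method of Alexander (1997, \cite{Al}).

\begin{proof}[Proof of Lemma \ref{rate}]
Let $l=\lceil n^{2/3}\rceil$, $s=l^{-1/2}$ and $|\theta|\le1$. For $w\in\Z^d$ put
\[
K(w)=\sup_{x\in Q,\ y\in w+Q}\pi_{0,l}(x,y)e^{\theta\cdot(y-x)} .
\]
Decompose the paths according to the cells visited at times $l,2l,\dots,jl$. Subadditivity of $t\mapsto t^s$, independence and stationarity give $\E(\int e^{\theta\cdot y}\pi_{jl}(y)dy)^s\le(\sum_w\E K(w)^s)^j$. By Jensen's inequality, letting $j\to\infty$,
\[
e^{sl\Lambda(\theta)}\le\sum_w\E K(w)^s\le C\sum_w\E\big(\pi_l(w)e^{\theta\cdot w}\big)^s\le C\sum_we^{s(a_l(w)+\theta\cdot w)} .
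\]
The second inequality uses \eqref{r2} in both variables, \eqref{mom}, and the independence of $\pi_{0,l}(x,y)/m_0(x)$ from $\xi_0$. The third uses Lemma \ref{conc}. By \eqref{an}, $a_l(w)\le Cl-2|w|$. So for a large constant $R$ and large $l$, the terms with $|w|>Rl$ contribute at most half of the left side. Hence the convex function $b(\theta)=\max_{|w|\le Rl}(a_l(w)+\theta\cdot w)$ satisfies
\begin{equation}\label{b}
l\Lambda(\theta)-C\sqrt l\log l\le b(\theta)\le l\Lambda(\theta)+C\qquad(|\theta|\le1).
\end{equation}

By \eqref{b} and \eqref{conv}, for large $l$ the function $b(\theta)-l\theta\cdot v$ is larger on the sphere $|\theta-\theta(v)|=r$ than at its centre. So it has a minimizer $\theta_1$ inside, and $lv\in\partial b(\theta_1)$. By Carath\'eodory's theorem, $lv$ is a convex combination $\sum_{j=0}^d\lambda_jw_j$ of points attaining the maximum in $b(\theta_1)$. Then $|a_l(w_j)|\le Cl$, and
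\begin{equation}\label{hull}
\sum_j\lambda_ja_l(w_j)=b(\theta_1)-l\theta_1\cdot v\ge l\psi(v)-C\sqrt l\log l .
\end{equation}

Next, $\pi_{k+k'}(x+y)\ge\int_{x+Q}m_kf$ for the regular function $f=\pi_k\,\pi_{k,k+k'}(\cdot,x+y)/m_k$. Jensen's inequality and \eqref{r1} therefore give
\begin{equation}\label{super}
a_{k+k'}(x+y)\ge a_k(x)+a_{k'}(y)-C .
\end{equation}
Let $J=\lfloor n/l\rfloor-J_0$, $n_j=\lfloor\lambda_jJ\rfloor$, $n'=n-l\sum n_j$ and $z'=z-\sum n_jw_j$. Then $J_0l\le n'\le(J_0+d+2)l$, and
\[
z'-n'v=z-nv+\sum_j(\lambda_jJ-n_j)(w_j-lv)
\]
has norm at most $Cl$, with $C$ independent of $J_0$. Choose the constant $J_0$ so large that $z'/n'$ stays in a fixed compact subset of $\mathcal O$. By \eqref{walk} and \eqref{an}, $a_{n'}(z')\ge-Cl$. Finally, \eqref{super} and \eqref{hull} give
\[
a_n(z)\ge\sum_jn_ja_l(w_j)+a_{n'}(z')-CJ\ge n\psi(v)-Cnl^{-1/2}\log l-Cl .
\]
The error is $O(n^{2/3}\log n)$, uniformly in $v\in D$, which proves the lemma.
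\end{proof}

\end{document}
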